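\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bn}{\bm{n}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\be}{\bm{e}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\dv}{div}

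\title{On the exact stability rate for a pressurized cavity\\ in an elastic half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a pressurized cavity in an elastic half-space from one partial measurement of the surface displacement. For cavities of class $C^3$, Aspri, Beretta and Rosset obtained a stability estimate of log-log type. We show that for cavities of class $C^m$, $m\ge3$, the exact rate is $|\log\eps|^{-m}$, provided one of the two cavities satisfies a non-degeneracy condition. We prove that this condition holds on an open and dense set of shapes, and that no better rate is possible near any cavity. For the remaining shapes the estimate holds with a single logarithm and an exponent depending on the a priori data.
\end{abstract}

{\sf Keywords.} Lam\'e system; pressurized cavity; single measurement; optimal stability exponent; shape derivative; generic property.

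{\sf AMS subject classifications.} 35R30 (35J57, 35B60, 74B05, 86A60)

\section{Introduction}
This paper deals with the identification of a magma chamber from the ground deformation that it produces. In the model analysed by Aspri, Beretta and Rosset \cite{ABR}, the crust is the half-space $\R^3_-$, with a constant isotropic elastic tensor $\mathbb C$, and the chamber is a cavity $C$ under a pressure $p>0$. The displacement $\bu$ decays at infinity and solves
\begin{equation}\label{pb}
\begin{cases}
\dv(\mathbb C\sg\bu)=\bm0&\text{in }\R^3_-\setminus\overline C,\\
(\mathbb C\sg\bu)\bn=p\bn&\text{on }\partial C,\\
(\mathbb C\sg\bu)\be_3=\bm0&\text{on }\R^2.
\end{cases}
\end{equation}
Suppose that two cavities produce displacements which differ by at most $\eps$ on a disc of $\R^2$, and put $L=|\log(\eps/p)|$. The main theorem of \cite{ABR} states that, under a priori bounds of class $C^3$, the Hausdorff distance of their boundaries is at most $c(\log L)^{-\eta}$ for some $\eta>0$.

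Our purpose is to find the true rate. Under the same assumptions when $m=3$, and under bounds of class $C^m$ when $m>3$, we prove in Theorem \ref{main} that
\begin{equation}\label{intro}
\dH(\partial C_1,\partial C_2)\le c\,\min\bigl\{\Lambda(C_1)^{-k}L^{-m},\ L^{-\eta}\bigr\}.
\end{equation}
Here $c,k,\eta>0$ depend only on the a priori data, and $\Lambda(C_1)\ge0$ is defined through the direct problem for $C_1$ alone. It is positive whenever
\begin{equation}\label{hopf}
\bigl(\partial_{\bn}(\mathbb C\sg\bu)\bigr)\bn\neq\bm0\quad\text{at every point of the boundary of the cavity.}
\end{equation}
Condition \eqref{hopf} holds on an open and dense set of cavities (Theorem \ref{generic}), and the rate $L^{-m}$ cannot be improved in any neighbourhood of any cavity (Theorem \ref{lower}). In the setting of \cite{ABR}, the modulus of continuity near a generic cavity is therefore $|\log\eps|^{-3}$, up to constant factors. We do not know whether the exponent $m$ persists when $\Lambda=0$. In that case \eqref{intro} gives only the rate $L^{-\eta}$.

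As regards earlier results with one measurement, the log-log estimate for cavities in a bounded elastic body is due to Morassi and Rosset \cite{MR}. A single logarithm was obtained in \cite{ABRV} for the conductivity equation, and in \cite{MRV} for plane elasticity, where the three-dimensional case is posed as a problem. In these estimates the exponent is an unspecified function of the a priori data. The examples of Di Cristo and Rondi \cite{DR}, based on the method of Mandache \cite{Ma}, show for scalar problems that some power of the logarithm is unavoidable. We are not aware of an earlier determination of the exponent for cavities from a single measurement.

The proof of the rate $L^{-m}$ does not use the energy identity on which \cite{ABR,MR,MRV} are based. We linearize the boundary condition in the distance $h$ between the two boundaries. The data control, with exponential accuracy, the averages of the linearized traction against polynomial kernels of degree proportional to $L$ on tangent spheres. This gives a first order system for an average of $h$, and under \eqref{hopf} the system bounds that average at its extremal points.

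The rate $L^{-\eta}$ covers the degenerate cavities and makes the dependence on $\Lambda$ polynomial. It requires a finite order of vanishing at a traction-free boundary; see \cite{AE,Li} for scalar equations. Our proof borrows three devices: a centre moved into the domain \cite{AE,KN}, a Carleman weight involving the distance to the boundary \cite{B}, and the subtraction of a Taylor polynomial from a fundamental solution \cite{Sa}. For the genericity we combine transversality with rapidly oscillating deformations, following Henry \cite{H}. The use of the Borsuk--Ulam theorem for lower bounds comes from approximation theory \cite{DHM}.

Section \ref{s2} fixes the notation. Section \ref{s3} contains the two properties of the direct problem that we need, namely the finite order of vanishing and the genericity of \eqref{hopf}. In Section \ref{s4} we prove the stability estimate and its optimality. An estimate for the Neumann function is postponed to the Appendix.

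\section{Notation and Basic Definitions}\label{s2}
We write $\bx=(\bx',x_3)$ and $\R^3_-=\{x_3<0\}$, and we identify $\R^2$ with $\{x_3=0\}$. Balls of $\R^3$, their lower halves and discs of $\R^2$ are denoted by $B_r$, $B_r^-$ and $B_r'$; the centre is the origin unless indicated. The symmetric parts of $\nabla\bv$ and $\ba\otimes\bb$ are $\sg\bv$ and $\ba\odot\bb$. The stress of $\bv$ is
\[
\Sb(\bv)=\mathbb C\sg\bv=\lambda(\dv\bv)\mathbf I+2\mu\sg\bv,\qquad \mu>0,\quad 3\lambda+2\mu>0,
\]
and $\nu=\lambda/(2\lambda+2\mu)\in(-1,1/2)$ is the Poisson ratio.

A \emph{solution} is a field with $\dv\Sb(\bv)=\bm0$. Solutions are biharmonic and have harmonic divergence. We use without further comment the interior and boundary Schauder estimates for the traction problem \cite{ADN}, and the interpolation inequalities between H\"older norms.

\subsection{Regularity of the Cavities}
A \emph{cavity} is a bounded domain $C$ such that $\overline C\subset\R^3_-$ and $\Omega=\R^3_-\setminus\overline C$ is connected. We put $\Gamma=\partial C$, and $\bn$ is the unit normal pointing into $\Omega$. For non-integer $s$, $C^s$ is the usual H\"older class.

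\begin{definition}
$\Gamma$ is of class $C^m$ with constants $r_0,E_0$ if each of its points is the origin of a Cartesian frame in which $C\cap B_{r_0}=\{x_3>\psi(\bx')\}\cap B_{r_0}$, where $\psi(\bm0)=0$, $\nabla\psi(\bm0)=\bm0$ and $\|\psi\|_{C^m(B'_{r_0})}\le E_0$.
\end{definition}

Such a surface $\Gamma$ is connected, because $C$ and $\Omega$ are. Two cavities are close in $C^m$ if one is the image of the other under a diffeomorphism which is $C^m$-close to the identity. A symmetric tensor $\Ab$ on $\Gamma$ is \emph{tangential} if $\Ab\bn=\bm0$. We set $\dv_\Gamma\Ab=\sum_{i=1}^2(\partial_{\bm\tau_i}\Ab)\bm\tau_i\in\R^3$, where $\bm\tau_1,\bm\tau_2$ is an orthonormal tangent frame.

\section{The Direct Problem}\label{s3}
\subsection{A priori information and known results}
Fix a real number $m\ge3$ and positive constants $r_0,E_0,D_0,s_0$, with $D_0>1$ and $s_0<D_0$. Let $\mathcal A$ be the set of cavities whose boundary is of class $C^m$ with constants $r_0,E_0$ and which satisfy
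\[
C\subset B^-_{2D_0},\qquad \operatorname{dist}(C,\R^2)\ge D_0,\qquad \operatorname{diam}C<D_0 .
\]
For $m=3$ this is the class of \cite{ABR}. The \emph{a priori data} are $\lambda,\mu,m,r_0,E_0,D_0,s_0$. Unless otherwise stated, all constants depend only on them, and $c$ may change from line to line.

By linearity we take $p=1$, except in the statements of Theorems \ref{main} and \ref{lower}. As in \cite{ABR}, we use the solution
\[
\bw=\bu-\frac{\bx}{3\lambda+2\mu},\qquad\text{for which}\quad \Sb(\bw)=\Sb(\bu)-\mathbf I\quad\text{and}\quad\Sb(\bw)\bn=\bm0\ \text{ on }\Gamma .
\]
The next statement collects Theorems 3.5 and 4.8 and Propositions 4.4 and 4.7 of \cite{ABR}, in the form in which they are combined in the proof of Theorem 4.8 there.

\begin{proposition}[\cite{ABR}]\label{known}
Let $C,C_1,C_2\in\mathcal A$.
\begin{enumerate}
\item[(a)] Problem \eqref{pb} has a unique solution for which $\|(1+|\bx|)^{-1}\bu\|_{L^2}+\|\nabla\bu\|_{L^2}$ is finite. The elastic energy is uniformly coercive for this norm, and the norm of $\bu$ is at most $c$. Moreover, $\bu$ is the sum of a single and a double layer potential on $\Gamma$, built with the Neumann function $\Nb$ of $\R^3_-$, with densities $\bn$ and $-\bu|_\Gamma$.
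\item[(b)] For each $r>0$ there is $c_r$ such that $\int_{\Omega\cap B_r(\bx)}|\sg\bw|^2\ge1/c_r$ for all $\bx\in\Gamma$.
\item[(c)] There are $\eps_0,\gamma_0>0$ such that $\|\bu_1-\bu_2\|_{L^2(B'_{s_0})}\le\eps\le\eps_0$ implies
\begin{gather*}
\dH(\Gamma_1,\Gamma_2)\le c(\log|\log\eps|)^{-\gamma_0},\\
\int_{C_2\setminus\overline C_1}|\sg\bw_1|^2+\int_{C_1\setminus\overline C_2}|\sg\bw_2|^2\le c|\log\eps|^{-\gamma_0}.
\end{gather*}
\end{enumerate}
\end{proposition}

By (a) and the Schauder estimates,
\begin{equation}\label{reg}
\|\bw\|_{C^{m'}(\overline\Omega\cap B_{4D_0})}\le c(m')\qquad\text{for every }m'<m .
\end{equation}

\subsection{Order of Vanishing on the Boundary of the Cavity}
We begin with a Liouville property.

\begin{lemma}\label{liou}
Let $\bm Z$ be a smooth solution in $\overline{\R^3_-}$ with zero traction on $\R^2$. Suppose that $\bm Z$ and each of its derivatives are bounded by a polynomial times $e^{-\bm q\cdot\bx}$, where $q_3<0$. Then $\bm Z=\bm0$.
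\end{lemma}
\begin{proof}
First let $F$ be a harmonic function with such bounds which vanishes on $\R^2$. Extend it oddly and put $F_t(\bx')=e^{\bm q'\cdot\bx'}\int_\R Fe^{-itx_3}dx_3$. This function is tempered in $\bx'$ and analytic in $t\in\R$. Its Fourier transform is annihilated by $(i\bxi-\bm q')\cdot(i\bxi-\bm q')-t^2$, whose real part is negative when $|t|>|\bm q'|$. Thus $F_t=0$ for these $t$, hence for all $t$, and $F=0$.

Now let $\Theta=\dv\bm Z$ and $\Sb=\Sb(\bm Z)$. Since $\Delta S_{33}=-2(\lambda+\mu)\partial_3^2\Theta$, the first part gives $S_{33}+(\lambda+\mu)x_3\partial_3\Theta=0$. On $\R^2$ we have $\partial_3S_{33}=-\partial_1S_{13}-\partial_2S_{23}=0$, so $\partial_3\Theta=0$ there. The first part gives $\partial_3\Theta\equiv0$, and $\Theta\equiv0$ by the decay in $x_3$. Then $\Sb\be_3$ is harmonic and vanishes on $\R^2$, so it vanishes identically. This yields $\partial_3Z_3=0$, hence $Z_3=0$, and then $\partial_3\bm Z=\bm0$, hence $\bm Z=\bm0$.
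\end{proof}

Fix a point of $\Gamma$ and use the local frame at that point, in which $\Omega=\{x_3<\psi(\bx')\}$. Subtract from $\bw$ the infinitesimal rigid motion with the same value and the same skew part of the gradient at $\bm0$. Dividing by a constant $c$, we obtain a traction-free solution $\bz$ with $|\bz|\le1$ in a fixed neighbourhood of $\bm0$. For small $r$ put
\[
M(r)=\sup_{\Omega\cap B_r}|\bz| .
\]
By Proposition \ref{known}(b) and the gradient estimate, $M(r)\ge1/c_r$.

\begin{lemma}\label{subexp}
For every $\beta>0$ there is $c_\beta$ such that $M(r)\ge\exp(-c_\beta r^{-\beta})$.
\end{lemma}
\begin{proof}
Let $\gamma=\beta/2$, and let $\theta\in(0,1/4)$ be chosen later. In this proof $c$ may depend on $\gamma$ and $\theta$. Take $r\le r_*(\theta)$ and dilate by $1/r$, so that $\|\psi\|_{C^3(B_6')}\le\theta/100$. Put
\[
s=|\bx+\theta\be_3|,\qquad\varphi=s^{-\gamma},\qquad a=\gamma s^{-\gamma-2},\qquad U=\Omega\cap\{\theta/8<s<4\}.
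\]
For large $\tau$ let $\psi_\tau$ be a radial mollification of $\psi$ at scale $1/\tau$. Then $|\psi_\tau-\psi|\le c\tau^{-2}$ and $|\nabla^4\psi_\tau|\le c\tau$. With a large constant $K$, set
\[
\varrho=\psi_\tau(\bx')-x_3,\qquad T=K+\tau\varrho,\qquad W_k=e^{\tau\varphi}T^{-k}.
\]
We have $\nabla^2\varphi\ge-a\mathbf I$, $\nabla^2\varphi(\nabla\varphi,\nabla\varphi)=(\gamma+1)a|\nabla\varphi|^2$, and
\begin{equation}\label{tilt}
\nabla\varphi\cdot\nabla\varrho=a(x_3+\theta-\bx'\cdot\nabla\psi_\tau)\ge a\theta/2\qquad\text{in }U\cap\{\varrho<\theta/4\}.
\end{equation}

\emph{Step 1: an interior estimate.} We claim that, if $K$ and then $\tau$ are large,
\begin{equation}\label{carl}
\tau^2\|W_{k+1}f\|_{L^2}\le c\|W_k\Delta f\|_{L^2},\qquad f\in C_c^\infty(U\cap\{\varrho>0\}),\quad k=1,2 .
\end{equation}
Let $\Phi=\log W_k$, $g=e^\Phi f$ and $A=\Delta+|\nabla\Phi|^2$. Then $e^\Phi\Delta f=Ag-(2\nabla\Phi\cdot\nabla g+g\Delta\Phi)$, and integration by parts gives
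\[
\|e^\Phi\Delta f\|^2\ge\|Ag\|^2+\int4\nabla^2\Phi(\nabla g,\nabla g)+\bigl(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\bigr)g^2 .
\]
With constants independent of $K$,
\begin{gather*}
\nabla\Phi=\tau\nabla\varphi+O(\tau/K),\qquad
\nabla^2\Phi=\tau\nabla^2\varphi+k\tau^2T^{-2}\nabla\varrho\otimes\nabla\varrho+O(\tau/K),\\
\Delta^2\Phi=O(\tau+\tau^3/K+\tau^4T^{-4}).
\end{gather*}
The term in $\nabla g$ is at least $-4\tau\int a_1|\nabla g|^2$, where $a_1=a+c/K$, and
\[
\int a_1|\nabla g|^2=\int\bigl(a_1|\nabla\Phi|^2+\tfrac12\Delta a_1\bigr)g^2-\int a_1g\,Ag .
\]
Using $\|Ag\|^2$ to absorb the last integral, we obtain
\[
\|e^\Phi\Delta f\|^2\ge\int\Bigl[\tau^3\Bigl(4\gamma a|\nabla\varphi|^2-\frac cK-\frac c\tau\Bigr)+\frac{4\tau^2}{T^2}(\nabla\varrho\cdot\nabla\Phi)^2-\frac{c\tau^4}{T^4}\Bigr]g^2 .
\]
The bracket is at least $\tau^4/(cT^2)$. Where $\varrho<\theta/4$ this follows from \eqref{tilt} and $T\ge K$, and elsewhere from $\tau^4T^{-2}\le c\tau^2$. This proves \eqref{carl}. We fix $K$ and deduce $\tau^4\|W_3f\|\le c\|W_1\Delta^2f\|$.

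Apply this to $f=\chi(s)\zeta(\tau\varrho)\bz$. Here $\chi=1$ on $[\theta/3,3]$ and is supported in $(\theta/4,7/2)$, while $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. As $\Delta^2\bz=\bm0$, every term of $\Delta^2f$ contains a derivative of a cut-off function. We bound the derivatives of $\bz$ by interior estimates on balls of radius $1/(4\tau)$, on which the weights vary by bounded factors. The result is
\begin{equation}\label{layer}
\|W_3\bz\|_{L^2(U)}\le c\|W_3\bz\|_{L^2(U_\tau)}+c\,e^{\tau(8/\theta)^\gamma}M(2\theta r)+c\,e^{\tau(2/5)^\gamma},
\end{equation}
where $U_\tau=U\cap\{\tau\varrho<3,\ s<3\}$.

\emph{Step 2: the boundary layer.} We claim that $\|W_3\bz\|_{L^2(U_\tau)}/\|W_3\bz\|_{L^2(U)}\to0$ as $\tau\to\infty$, uniformly in the cavity, the base point and $r$. Otherwise the ratio stays above some $\delta>0$ along a sequence with $\tau\to\infty$. For each term of the sequence there is $\by\in\Gamma\cap\{s<7/2\}$ such that
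\begin{equation}\label{pig}
\int_U(1+\tau|\bx-\by|)^{-3}|W_3\bz|^2d\bx\le c\,\delta^{-2}\int_{\Omega\cap B_{5/\tau}(\by)}|W_3\bz|^2d\bx .
\end{equation}
Indeed, after integration in $\by$ the first integral is at most $c\tau^{-2}\|W_3\bz\|^2_{L^2(U)}$, and the second is at least $c^{-1}\tau^{-2}\|W_3\bz\|^2_{L^2(U_\tau)}$.

Normalize $\bm X\mapsto\bz(\by+\bm X/\tau)$ to have unit $L^2$ norm on the part of its domain lying in $B_5$. By \eqref{pig} these fields are locally bounded in $L^2$. By the Schauder estimates a subsequence converges, locally in $C^1$ up to the boundary, to a nonzero traction-free solution $\bm Z$ in a half-space. Let $\bm q=\lim\nabla\varphi(\by)$. Then \eqref{pig} gives
\[
\int(1+|\bm X|)^{-9}e^{2\bm q\cdot\bm X}|\bm Z|^2\,d\bm X<\infty,
\]
and local estimates turn this into pointwise bounds for $\bm Z$ and its derivatives. By \eqref{tilt}, $\bm q$ points strictly into the half-space. This contradicts Lemma \ref{liou}.

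\emph{Step 3: iteration.} We can now absorb the first term on the right of \eqref{layer}. On $U\cap B_{3/2}$ we have $W_3\ge c^{-1}\tau^{-3}e^{\tau2^{-\gamma}}$, and the rest of $\Omega\cap B_{3/2}$ lies in $B_{2\theta}$. Since $M(r)\le c\|\bz\|_{L^2(\Omega\cap B_{3/2})}$, we get
\[
M(r)\le e^{\tau(8/\theta)^\gamma}M(2\theta r)+e^{-\omega\tau}\qquad\text{for }\tau\ge\tau_0(\gamma,\theta).
\]
The number $\omega=\frac12(2^{-\gamma}-(2/5)^\gamma)$ does not depend on $\theta$. Let $G=-\log M\ge0$ and choose $\tau=\tau_0+(G(r)+1)/\omega$. Then
\[
G(2\theta r)\le\bigl(1+\omega^{-1}(8/\theta)^\gamma\bigr)G(r)+c\le(2\theta)^{-\beta}G(r)+c,
\]
once $\theta$ is fixed small enough. Iterating from $r=r_*$ gives $G(r)\le cr^{-\beta}$.
\end{proof}

\begin{proposition}[Finite order of vanishing]\label{order}
There is $N$ such that, for all $C\in\mathcal A$, $\bx\in\Gamma$ and $0<r<1$,
\[
\int_{\Omega\cap B_r(\bx)}|\sg\bw|^2\ge c^{-1}r^N .
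\]
\end{proposition}
\begin{proof}
In the undilated local frame put $\tilde\bz(\bx)=\bz(\bx',x_3+\psi(\bx'))$ and $\tilde M(r)=\sup_{B_r^-}|\tilde\bz|$. Then $M(r/2)\le\tilde M(r)\le M(2r)$ for small $r$. For test fields $\bm\phi$ supported near $\bm0$ in $\overline{\R^3_-}$,
\[
\int\Sb(\tilde\bz):\nabla\bm\phi=\int\Fb_0:\nabla\bm\phi,\qquad\text{where }|\Fb_0|\le c|\bx||\nabla\tilde\bz| .
\]
Let $R$ be small and $\rho<R/16$. Take a radial cut-off function $\chi$ supported in $2\rho\le|\bx|\le R/2$, equal to $1$ on $3\rho\le|\bx|\le R/3$, with $|\nabla\chi|\le c/|\bx|$. Lemma \ref{weighted} applies to $\chi\tilde\bz$ with
\[
\Fb=\chi\Fb_0+\mathbb C(\tilde\bz\odot\nabla\chi),\qquad\bm g=(\Fb_0-\Sb(\tilde\bz))\nabla\chi .
\]
Let $n\ge2$ be an integer, $\tau=n-\frac12$ and $X=\sup_{\rho\le|\bx|\le R}|\bx|^{-\tau}|\tilde\bz|$. We estimate $\nabla\tilde\bz(\bx)$ on the ball of radius $|\bx|/(4n)$ about $\bx$, where the weight varies by a bounded factor. This costs a factor $cn/|\bx|$. With the exponent $\kappa$ of Lemma \ref{weighted}, we find
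\[
X\le c_1n^{\kappa+1}\bigl(RX+\rho^{-\tau}\tilde M(4\rho)+(R/4)^{-\tau}\bigr),
\]
where $c_1\ge1$ is independent of $n,R,\rho$. Choose $R=(2c_1n^{\kappa+1})^{-1}$. Then
\[
(R/8)^{-\tau}\tilde M(R/8)\le X+\rho^{-\tau}\tilde M(4\rho)\le3c_1n^{\kappa+1}\bigl(\rho^{-\tau}\tilde M(4\rho)+(R/4)^{-\tau}\bigr).
\]
Lemma \ref{subexp} with $\beta=1/(2\kappa+2)$ gives $\tilde M(R/8)\ge e^{-c\sqrt n}$. Fix $n$ so large that this exceeds $6c_1n^{\kappa+1}2^{-\tau}$. The last term can then be absorbed, and we get $M(r)\ge c^{-1}r^\tau$ for all small $r$.

Finally, $\bz(\bm0)=\bm0$, $\nabla\bz(\bm0)$ is symmetric, and the second derivatives of a field are linear combinations of the first derivatives of its strain. By \eqref{reg} and interpolation,
\[
M(r)\le c\|\sg\bw\|_{C^1(\Omega\cap B_r)}\le c\,t^{1/2}+c\,t^{-5/2}\|\sg\bw\|_{L^2(\Omega\cap B_r)},\qquad0<t<r/c .
\]
Taking for $t$ a small multiple of $r^{2\tau}$ concludes the proof.
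\end{proof}

\subsection{Non-Degenerate Cavities}
On $\Gamma$ put $\Sb=\Sb(\bw)$, which is tangential, and
\[
\bb=(\partial_{\bn}\Sb(\bw))\bn=-\dv_\Gamma\Sb .
\]
The second equality is the Lam\'e system on $\Gamma$. Condition \eqref{hopf} says that $\bb$ has no zeros. To first order in $h$, the traction of $\bw$ on the surface $\{\bx+h(\bx)\bn(\bx)\}$ is
\[
\mathcal Th=h\bb-\Sb\nabla_\Gamma h=-\dv_\Gamma(h\Sb).
\]

\begin{definition}
The non-degeneracy constant of $C$ is
\[
\Lambda(C)=\inf\bigl\{\|\mathcal Th\|_{L^\infty(\Gamma)}:\ h\in C^1(\Gamma),\ \|h\|_{L^\infty(\Gamma)}=1\bigr\}.
\]
\end{definition}
Evaluating $\mathcal Th$ at a maximum point of $|h|$, and testing with $h=1$, we see that
\begin{equation}\label{lam}
\min_\Gamma|\bb|\le\Lambda(C)\le\max_\Gamma|\bb|\le c .
\end{equation}
As an illustration, for a ball of radius $a$ in the whole space the radial stress of $\bu$ is $a^3/|\bx|^3$, so that $\bb=-3\bn/a$.

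\begin{theorem}[Genericity]\label{generic}
The cavities satisfying \eqref{hopf} form an open set in the $C^3$ topology, and every smooth cavity is a $C^\infty$ limit of such cavities. In particular, they form an open and dense set in the $C^m$ topology for each integer $m\ge3$.
\end{theorem}
\begin{proof}
Pulling back by a diffeomorphism gives a coercive problem on a fixed domain, whose coefficients depend smoothly on the diffeomorphism. Hence the pulled-back solution is a smooth function of the diffeomorphism, when both are measured near $\Gamma$ in $C^{k+1/2}$, for any integer $k\ge1$. The case $k=2$ proves openness.

For density, let $\Gamma$ be smooth. Since $\bb$ maps a surface into $\R^3$, we aim to remove its zeros by Sard's theorem. For this we must show that deformations move $\bb(\bx)$ in every direction.

\emph{Step 1: first variations.} Let $\mathcal E\bv$ be the tangential block of $\sg\bv$. It depends only on $\bv|_\Gamma$, and its adjoint on tangential tensors is $\mathcal E^*=-\dv_\Gamma$. Where $\bv$ is traction-free,
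\[
\Sb(\bv)=\mathbb D\mathcal E\bv,\qquad\mathbb D\Ab=2\mu\Bigl(\Ab+\frac\nu{1-\nu}(\operatorname{tr}\Ab)\mathbf I_\Gamma\Bigr),
\]
where $\mathbf I_\Gamma$ is the identity of the tangent plane. The tensor $\mathbb D$ is positive definite, and $\bb=\mathcal E^*\mathbb D\mathcal E\bw$.

Let $\mathcal N$ map $-\Sb(\bv)\bn$ to $\bv|_\Gamma$, for decaying solutions $\bv$ with zero traction on $\R^2$. This is a self-adjoint classical pseudodifferential operator of order $-1$. Its principal symbol is that of the half-space (see \cite{Ta}), with tangential block
\[
\Nb_*(\bxi)=\frac1{\mu|\bxi|}(\mathbf I_\Gamma-\nu\bm\Pi),\qquad\bm\Pi=\frac{\bxi\otimes\bxi}{|\bxi|^2}.
\]
Differentiating the boundary condition along the deformation $h\bn$ shows that the shape derivative of $\bw$ has traction $-\mathcal Th$. Its trace is therefore $\mathcal N\mathcal E^*(h\Sb)$. The tangential block of the variation of $\Sb$ at the moving point is then $\mathbb D\mathcal E\mathcal N\mathcal E^*(h\Sb)$, plus $h$ times a smooth tensor. As an operator on $h$ it has order one and principal symbol $D_{\bxi}\Sb$, where
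\[
D_{\bxi}\Ab=\mathbb D\bigl(\bxi\odot\Nb_*(\bxi)\Ab\bxi\bigr).
\]

For $\bx\in\Gamma$ and a unit vector $\ba$, consider the solution with trace $\mathcal N\mathcal E^*\mathbb D\mathcal E(\ba\delta_{\bx})$. It is smooth and traction-free on $\Gamma\setminus\{\bx\}$; let $\Bb=\Bb_{\bx,\ba}$ be its stress there. If $h$ vanishes near $\bx$, the variation of $\Bb$ has principal symbol $D_{\bxi}\Bb$, for the same reason as above. Moreover, by self-adjointness, the variation $\bb'$ of $\bb$ satisfies
\begin{equation}\label{var}
\ba\cdot\bb'(\bx)=\int_\Gamma h\,\Sb:\mathbb C^{-1}\Bb_{\bx,\ba}.
\end{equation}

Introduce the bilinear maps
\[
Q_0(\Ab,\Bb)=\Ab:\mathbb C^{-1}\Bb,\qquad Q_1(\Ab,\Bb)=\Ab\Bb+\Bb\Ab,\qquad Q_2(\Ab,\Bb)=\Ab\otimes\Bb .
\]
Let $U\subset\Gamma$ be a coordinate disc and let $K\subset\Gamma\setminus\overline U$ be compact. We say that $(P_j)$ holds for $(K,U)$ if
\[
Q_j(\Sb,\Bb_{\bx,\ba})\not\equiv0\ \text{ on }U\qquad\text{for all }\bx\in K,\ |\ba|=1 .
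\]
By compactness and continuous dependence, each $(P_j)$ survives deformations of $\Gamma$ which are small in $C^\infty$. Our goal is $(P_0)$.

\emph{Step 2: obtaining $(P_2)$.} The vanishing of the second fundamental form $\mathbf{II}$ is a condition of codimension three. By jet transversality and approximation, we may assume that $\Gamma$ is analytic and that $\mathbf{II}$ has no zeros. Then $\Sb$ and $\Bb$ are analytic on the connected set $\Gamma\setminus\{\bx\}$ \cite[Chapter 6]{Mo}. So $(P_2)$ holds for every $(K,U)$ once we know that neither of them vanishes identically.

Suppose $\Sb\equiv\mathbf0$. Then $\Sb(\bu)=\mathbf I$ and $\sg\bu=k_0\mathbf I$ on $\Gamma$, where $k_0=(3\lambda+2\mu)^{-1}$. Let $e=\Sb(\bu):\sg\bu$ and $I=\int_\Omega e=-\int_\Gamma\bu\cdot\bn\ge0$. We integrate the Rellich identity $\dv\bigl(e\bx-2\Sb(\bu)(\nabla\bu)\bx\bigr)=e$ over $\Omega$. There is no contribution from $\R^2$, nor from infinity, since $\nabla\bu=O(|\bx|^{-2})$. Hence
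\[
I=-9k_0|C|+2\int_\Gamma\bn\cdot(\nabla\bu)\bx .
\]
Stokes' formula $\sum_{i,j}\int_\Gamma(n_i\partial_j-n_j\partial_i)(x_ju_i)=0$ shows that the last integral equals $9k_0|C|+2I$. Thus $3I+9k_0|C|=0$, which is absurd.

Suppose $\Bb\equiv\mathbf0$, and put $\Ab=\mathbb D\mathcal E(\ba\delta_{\bx})$. Then $\mathcal E\mathcal N\mathcal E^*\Ab$ is supported at $\bx$, so its Fourier transform in coordinates centred at $\bx$ is a polynomial. Let $\ba'$ be the tangential part of $\ba$. The leading term $\Ab_j(\bxi)$ of the Fourier transform of $\Ab$ is $i\mathbb D(\bxi\odot\ba')$, of degree $j=1$, if $\ba'\ne\bm0$. Otherwise it is $\pm\mathbb D\,\mathbf{II}(\bx)$, of degree $j=0$. In both cases $\Ab_j(\bxi)\bxi\not\equiv\bm0$. The transform of $\mathcal E\mathcal N\mathcal E^*\Ab$ therefore has the nonzero leading term $\bxi\odot\Nb_*(\bxi)\Ab_j(\bxi)\bxi$. This term has degree $j+1$ and parity $(-1)^j$, so it is not a polynomial, a contradiction.

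\emph{Step 3: oscillating deformations.} Let $Q=Q_j$, with $j=0$ or $1$, and suppose that $(P_j)$ fails for all sufficiently $C^\infty$-small deformations supported in $\overline U$. Fix coordinates $\by$ near $\overline U$ and five pairwise non-parallel constant covectors $\bxi_1,\dots,\bxi_5$. We claim that there are $\bx\in K$ and a unit vector $\ba$ for which
\begin{equation}\label{symb}
Q(\Sb,\Bb)=0,\qquad Q(D_{\bxi_i}\Sb,\Bb)+Q(\Sb,D_{\bxi_i}\Bb)=0\qquad\text{on }U,\quad i=1,\dots,5 .
\end{equation}
Take a smooth $\chi\ge0$ with $\{\chi>0\}=U$, a large integer $l\ge6$, and
\[
h_t=t^{-l}\chi(\by)\sum_{i=1}^5\cos(t\bxi_i\cdot\by).
\]
For all large $t$, $(P_j)$ fails after the deformation $h_t\bn$, at some pair $(\bx_t,\ba_t)$. Taylor's formula with respect to the deformation gives, taking tangential blocks if $j=1$,
\[
0=Q(\Sb,\Bb_{\bx_t,\ba_t})+\mathcal P_{\bx_t,\ba_t}h_t+O(t^{6-2l})\qquad\text{uniformly on }U .
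\]
By Step 1, $\mathcal P_{\bx,\ba}$ is a continuous family of first order pseudodifferential operators, with principal symbol $q(\by,\bxi)=Q(D_{\bxi}\Sb,\Bb)+Q(\Sb,D_{\bxi}\Bb)$. Along a sequence, $(\bx_t,\ba_t)\to(\bx,\ba)$, and the first equation in \eqref{symb} follows.

Now multiply by $t^{l-1}\phi(\by)e^{-it\bxi_i\cdot\by}$, with $\phi\in C_c^\infty(U)$, and integrate. The first term tends to zero, because $Q(\Sb,\Bb_{\bx_t,\ba_t})$ is bounded in $C^\infty(U)$. The remainder is $O(t^{5-l})$. The middle term tends to $\frac12\int\phi\chi\,q(\by,\bxi_i)\,d\by$. This proves the claim.

For $Q=Q_0$, the second equation in \eqref{symb} says that at each point of $U$ the binary quartic
\[
|\bxi|^2\,\Sb\bxi\cdot\Bb\bxi-\nu(\Sb\bxi\cdot\bxi)(\Bb\bxi\cdot\bxi)
\]
vanishes in five directions, hence identically.

If $\nu\neq0$, evaluate it at $\bxi=(1,\sqrt{-1})$ in an orthonormal frame. We find that one of $\Sb,\Bb$ is a multiple of $\mathbf I_\Gamma$. As $\nu\ne1$, one of them is then zero. This contradicts $(P_2)$, so arbitrarily small deformations lead from $(P_2)$ to $(P_0)$.

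If $\nu=0$, the vanishing of the quartic means $Q_1(\Sb,\Bb)=\mathbf0$, so small deformations lead from $(P_1)$ to $(P_0)$. To reach $(P_1)$, use the claim with $Q=Q_1$. Now $D_{\bxi}\Ab=|\bxi|(\bm\Pi\Ab+\Ab\bm\Pi)$, and the two equations in \eqref{symb} give $\Sb\bxi_i\odot\Bb\bxi_i=\mathbf0$ for all $i$. Then one of $\Sb,\Bb$ annihilates two independent tangent vectors, which again contradicts $(P_2)$.

\emph{Step 4: conclusion.} Choose two pairs $(K_1,U_1)$ and $(K_2,U_2)$ with $K_1\cup K_2=\Gamma$. By Steps 2 and 3, successive small deformations give $(P_0)$ for both. By \eqref{var}, the map $h\mapsto\bb'(\bx)$ is then onto $\R^3$ for every $\bx\in\Gamma$. By compactness, finitely many smooth functions $h_1,\dots,h_J$ suffice for all $\bx$.

Let $\bb_{\bm s}$ be the field $\bb$ after the deformation $\sum_is_ih_i\bn$, pulled back to $\Gamma$. For small $\bm s\in\R^J$ the map $(\bm s,\bx)\mapsto\bb_{\bm s}(\bx)$ is a submersion. Its zero set is a manifold of dimension $J-1$, whose projection to $\R^J$ has measure zero. Hence \eqref{hopf} holds for almost every small $\bm s$.
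\end{proof}

\section{The Inverse Problem: Stability Estimate and Its Optimality}\label{s4}
\subsection{Stability Estimate}
Let $C_1,C_2\in\mathcal A$ be distinct, and put
\[
\bv=\bu_1-\bu_2=\bw_1-\bw_2,\qquad d=\dH(\Gamma_1,\Gamma_2),\qquad\ell=d^{1/m}.
\]
Assume that $\|\bv\|_{L^2(B'_{s_0})}\le\eps\le\eps_0$, and let $L=|\log\eps|$. By Proposition \ref{known}(c), we can make $d$ as small as we need by decreasing $\eps_0$.

Let $\varrho_i$ be the signed distance from $\Gamma_i$, positive outside $C_i$. There is an a priori constant $r_1<D_0/10$ such that $\{|\varrho_i|<5r_1\}$ is a tubular neighbourhood of $\Gamma_i$ on which $\|\varrho_i\|_{C^m}\le c$. We set
\[
h=\varrho_1-\varrho_2,\qquad V=\{|\varrho_1|<4r_1\},\qquad\Omega'=\R^3_-\cap\{\varrho_1>d\},\qquad\Gamma'=\{\varrho_1=d\}.
\]

\begin{lemma}\label{geom}
We have $\Omega'\subset\Omega_1\cap\Omega_2$ and
\begin{equation}\label{hs}
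\|h\|_{C^s(V)}\le c\,d\,\ell^{-s},\qquad0\le s\le m .
\end{equation}
Moreover, there are $\bx_1\in\Gamma_1$ and $\bx_2\in\Gamma_2$ such that $h(\bx_1)$ and $h(\bx_2)$ are both at least $d/2$, or both at most $-d/2$.
\end{lemma}
\begin{proof}
The sets $\{\varrho_1>d\}$ and $\{\varrho_1<-d\}$ are connected and miss $\Gamma_2$. The first is unbounded, so it lies outside $C_2$. The second lies in $C_2$; otherwise $C_2\subset\{|\varrho_1|\le d\}$, whereas $C_2$ contains a ball of radius $r_1$. Since $\bigl||\varrho_1|-|\varrho_2|\bigr|\le d$, it follows that $|h|\le3d$, and interpolation gives \eqref{hs}.

In particular $|\nabla h|\le1/2$. Some point of $\Gamma_1\cup\Gamma_2$ has $|h|=d$, and it is within distance $d$ of both surfaces. This gives $\bx_1$ and $\bx_2$.
\end{proof}

In $V\cap\overline\Omega_i$ write $\Sb_i=\Sb(\bw_i)$ and $\bb_i=\bigl((\nabla\varrho_i\cdot\nabla)\Sb_i\bigr)\nabla\varrho_i$. By \eqref{reg}, $\Sb_i$ is bounded in $C^{3/2}$ and $\bb_i$ in $C^{1/2}$.

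\begin{lemma}[Linearization]\label{lin}
We have
\begin{align}
\|\bv\|_{C^{j+1/2}(V\cap\Omega')}&\le c\,d\,\ell^{-j-1/2},\qquad j=1,2,\label{vs}\\
\Sb(\bv)\nabla\varrho_1&=h\bb_1-\Sb_1\nabla h+O(d\,\ell^{1/2})\qquad\text{on }\Gamma'.\label{trac}
\end{align}
\end{lemma}
\begin{proof}
Let $\bm t_i=\Sb_i\nabla\varrho_i$. The traction of $\bv$ on $\Gamma'$ is
\begin{equation}\label{tid}
\Sb(\bv)\nabla\varrho_1=\bm t_1-\bm t_2-\Sb_2\nabla h .
\end{equation}
The field $\bm t_i$ vanishes on $\Gamma_i$, so it is $O(d)$ on $\Gamma'$. It is bounded in $C^{m'-1}$ by \eqref{reg}. For $s=1/2$ and $s=3/2$, interpolation gives
\[
\|\bm t_i\|_{C^s(\Gamma')}\le c\,d^{1-s/(m'-1)}\le c\,d^{1-(1+s)/m}=c\,d\,\ell^{-1-s}.
\]
The second inequality holds for $m'$ close to $m$, because $1+s<m$. By \eqref{hs}, $\Sb_2\nabla h$ obeys the same bound. The surface $\Gamma'$ is uniformly of class $C^m$, and $\bv$ has finite energy and zero traction on $\R^2$. The energy and Schauder estimates in $\Omega'$ give \eqref{vs}.

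Taylor's formula along the normal lines to $\Gamma_i$ gives $\bm t_i=\varrho_i\bb_i+O(d^{3/2})$ on $\Gamma'$. Since $m\ge3$, \eqref{hs} and \eqref{vs} imply
\[
|\bb_1-\bb_2|\le c(|\nabla^2\bv|+|\nabla h|)\le c\,\ell^{1/2},\qquad|\Sb_1-\Sb_2||\nabla h|\le c\,d\,\ell^{1/2}.
\]
Inserting these bounds in \eqref{tid} proves \eqref{trac}.
\end{proof}

The data enter through the H\"older estimate for the Cauchy problem away from the cavities: there is $\vartheta>0$ such that
\begin{equation}\label{cauchy}
|\nabla\bv|+|\nabla^2\bv|\le c\,\eps^\vartheta\qquad\text{on }\{r_1/2\le\varrho_1\le2r_1\}.
\end{equation}
Indeed, $\bv$ is uniformly smooth near $B'_{s_0}$ and has zero traction there. By interpolation its Cauchy data are bounded by a power of $\eps$. The local stability of the Cauchy problem for the Lam\'e system (see \cite{MR}) gives a bound of the same type on a fixed ball below $B'_{s_0}$. The three spheres inequality \cite{AM} carries it along chains of boundedly many balls of fixed radius in the connected set $\R^3_-\cap\{\varrho_1>r_1/8\}\subset\Omega'$.

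To reach $\Gamma'$ we use the Jackson kernel. Given a ball $B$ of radius $r_1$, a point $\by\in\partial B$ and an integer $n\ge1$, let $\omega$ be the angular distance from $\by$ on $\partial B$. Put
\[
J_n=a_n\Bigl(\frac{\sin(n\omega/2)}{\sin(\omega/2)}\Bigr)^8,\qquad\text{with $a_n$ such that }\int_{\partial B}J_n=1 .
\]
This is a polynomial of degree $4n-4$ in $\cos\omega$, and $0\le J_n\le cn^2(1+n\omega)^{-8}$. Consequently
\begin{equation}\label{mom}
\int_{\partial B}J_n(\bx)|\bx-\by|^s\le c\,n^{-s},\qquad0\le s\le4 .
\end{equation}

\begin{lemma}\label{gap}
Let $F\in C(\overline B)$ be biharmonic in $B$, with $|F|\le\delta$ on the concentric ball of half the radius. Then $\bigl|\int_{\partial B}J_nF\bigr|\le4^{4n}\delta$.
\end{lemma}
\begin{proof}
Take the origin at the centre and write $F=F_0+|\bx|^2F_1$, with $F_0,F_1$ harmonic. The kernel $J_n$ is orthogonal to the spherical harmonics of degree greater than $4n-4$. Hence $P(t)=\int_{\partial B}J_n(\bx)F(t\bx)$ is a polynomial of degree at most $4n$ on $[-1,1]$. As $|P|\le\delta$ on $[-\frac12,\frac12]$, Chebyshev's inequality gives $|P(1)|\le4^{4n}\delta$.
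\end{proof}

\begin{proposition}\label{key}
Under the assumptions of this subsection,
\[
\Lambda(C_1)\le c\Bigl(\frac1{L\ell}+\ell^{1/2}\Bigr).
\]
\end{proposition}
\begin{proof}
Let $n$ be the largest integer with $4^{4n}\le\eps^{-\vartheta/2}$, so that $n$ is comparable to $L$. Put $K=n\ell$. If $K\le1$ the assertion follows from \eqref{lam}, so let $K>1$. Then $d>n^{-m}$, and therefore
\begin{equation}\label{tiny}
\eps^{\vartheta/2}\le c\,n^{-m-1}\le c\,d/K .
\end{equation}

Fix $\by_0\in\Gamma_1$, and put $\bn_0=\bn(\by_0)$ and $\by=\by_0+d\bn_0\in\Gamma'$. The ball $B=B_{r_1}(\by+r_1\bn_0)$ lies in $V\cap\Omega'$ and is tangent to $\Gamma'$ at $\by$. By \eqref{cauchy}, Lemma \ref{gap} and \eqref{tiny},
\begin{equation}\label{means}
\Bigl|\int_{\partial B}J_n\nabla^j\bv\Bigr|\le c\,d/K,\qquad j=1,2 .
\end{equation}
By \eqref{vs} and \eqref{mom}, this mean differs from $\nabla^j\bv(\by)$ by at most $c\,d\,\ell^{-j}K^{-1/2}$. Using \eqref{vs} once more, we get
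\begin{equation}\label{vp}
|\nabla^j\bv(\bx)|\le c\,d\,\ell^{-j}(1+n|\bx-\by|),\qquad\bx\in V\cap\overline{\Omega'},\quad j=1,2 .
\end{equation}

Near $\by$, both $\Gamma'$ and $\partial B$ are graphs over a disc $\{|\bxi|<r_2\}$ of the tangent space $T_{\by_0}\Gamma_1$, where $r_2$ is an a priori constant. Let $\bm X(\bxi)\in\Gamma'$ and $\bm Y(\bxi)\in\partial B$ be the points above $\by_0+\bxi$. The segment joining them lies in $\overline{\Omega'}$, and
\[
|\bm X-\bm Y|\le c|\bxi|^2,\qquad|\bm X-\by_0-\bxi|\le d+c|\bxi|^2,\qquad|\nabla\varrho_1(\bm X)-\bn_0|\le c|\bxi| .
\]
Let $j_n(\bxi)\,d\bxi$ be the measure with density $J_n$ on this cap of $\partial B$, written in the coordinate $\bxi$. The function $j_n$ is radial and does not depend on $\by_0$. By \eqref{mom}, its mass is $1-O(n^{-4})$, and $\int j_n|\bxi|^s\le cn^{-s}$ for $0\le s\le4$.

The rest of the sphere contributes at most $cn^{-4}d\,\ell^{-3/2}\le cd/K$ to \eqref{means} with $j=1$. Moreover, by \eqref{vp},
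\[
\bigl|\Sb(\bv)(\bm Y)\bn_0-(\Sb(\bv)\nabla\varrho_1)(\bm X)\bigr|\le c\,d\Bigl(\frac{|\bxi|^2}{\ell^2}+\frac{|\bxi|}\ell\Bigr)(1+n|\bxi|),
\]
and the integral of the right side against $j_n$ is $O(d/K)$. Thus \eqref{trac} gives
\[
\int j_n(\bxi)\,(h\bb_1-\Sb_1\nabla h)(\bm X(\bxi))\,d\bxi=O(E),\qquad E=d\,(K^{-1}+\ell^{1/2}).
\]
We now freeze $\bb_1$ and $\Sb_1$ at $\by_0$, and evaluate $h$ and $\nabla h$ at $\by_0+\bxi$. By \eqref{hs}, this changes $h\bb_1-\Sb_1\nabla h$ by at most
\[
c\,d\Bigl((d+|\bxi|)^{1/2}+\frac{d+|\bxi|}\ell+\frac{d+|\bxi|^2}{\ell^2}\Bigr).
\]
Since $1/n<\ell$ and $d\le\ell^3$, the integral of this against $j_n$ is $O(E)$. Hence
\begin{equation}\label{frozen}
\bb_1(\by_0)\int j_n(\bxi)h(\by_0+\bxi)\,d\bxi-\Sb_1(\by_0)\int j_n(\bxi)\nabla h(\by_0+\bxi)\,d\bxi=O(E).
\end{equation}

Define $H\in C^1(\Gamma_1)$ by
\[
H(\by_0)=\int_{T_{\by_0}\Gamma_1}j_n(\bxi)\,h(\by_0+\bxi)\,d\bxi .
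\]
To differentiate $H$, express $\bxi$ in a local orthonormal tangent frame with bounded derivatives. The derivative of the frame contributes at most $c\|\nabla h\|_\infty\int j_n|\bxi|\le cd/K$. So $\nabla_\Gamma H$ equals the tangential part of the second integral in \eqref{frozen}, up to $O(d/K)$. As $\Sb_1(\by_0)$ is tangential, \eqref{frozen} shows that $\|\mathcal TH\|_{L^\infty(\Gamma_1)}\le cE$.

On the other hand $|H-h|\le cd/K$ on $\Gamma_1$, so $\|H\|_\infty\ge d/2-cd/K$ by Lemma \ref{geom}. Therefore $\Lambda(C_1)(d/2-cd/K)\le cE$. Since $\Lambda(C_1)\le c$, the assertion follows.
\end{proof}

We can now state and prove the main result.

\begin{theorem}[Stability Estimate]\label{main}
Let $m\ge3$ and $C_1,C_2\in\mathcal A$, and let $\bu_i$ solve \eqref{pb} with $C=C_i$. Suppose that
\[
\|\bu_1-\bu_2\|_{L^2(B'_{s_0})}\le\eps<e^{-1}p,
\]
and put $L=|\log(\eps/p)|$ and $\Lambda=\Lambda(C_1)$. There are $c>0$ and $\eta\in(0,1]$, depending only on the a priori data, for which the following holds.
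\begin{enumerate}
\item[(i)] In all cases, $\dH(\partial C_1,\partial C_2)\le cL^{-\eta}$.
\item[(ii)] If $\Lambda>0$, in particular if $C_1$ satisfies \eqref{hopf}, then
\[
\dH(\partial C_1,\partial C_2)\le c\,(\Lambda L)^{-m}\qquad\text{whenever }L\ge c\Lambda^{-2m/\eta}.
\]
Without restriction on $L$, $\dH(\partial C_1,\partial C_2)\le c\Lambda^{-k}L^{-m}$ with $k=2m^2/\eta$.
\end{enumerate}
\end{theorem}
\begin{proof}
We take $p=1$. Since $d\le4D_0$ and $\Lambda\le c$, we may assume that $\eps\le\eps_0$ and $d>0$.

(i) Take $\bx_1,\bx_2$ from Lemma \ref{geom}. In the first alternative of that lemma, $\varrho_2(\bx_1)\le-d/2$, so $\Omega_1\cap B_{d/2}(\bx_1)\subset C_2\setminus\overline C_1$. In the second, $\varrho_1(\bx_2)\le-d/2$, so $\Omega_2\cap B_{d/2}(\bx_2)\subset C_1\setminus\overline C_2$. In both cases Propositions \ref{order} and \ref{known}(c) give $d^N\le cL^{-\gamma_0}$.

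(ii) By (i), $\ell^{1/2}\le cL^{-\eta/(2m)}$. If $L\ge c\Lambda^{-2m/\eta}$ with $c$ large, the second term on the right in Proposition \ref{key} is at most $\Lambda/2$. We are left with $\ell\le c/(\Lambda L)$, which is the first estimate. For smaller $L$ we have $d\le4D_0\le c\Lambda^{-k}L^{-m}$.
\end{proof}

\subsection{Optimality of the Exponent}
\begin{theorem}\label{lower}
Let $C\in\mathcal A$, and let $\mathcal U$ be a $C^m$ neighbourhood of $C$. There is $c$, depending also on $\mathcal U$, such that for every small $\eps$ one can find $C^+,C^-\in\mathcal U$ with
\[
\|\bu^+-\bu^-\|_{L^2(B'_{s_0})}\le\eps,\qquad\dH(\partial C^+,\partial C^-)\ge c^{-1}|\log(\eps/p)|^{-m}.
\]
\end{theorem}
\begin{proof}
Let $p=1$, let $n\ge1$ be an integer, and put $N=2(n+1)$. In a local frame for $\Gamma$, divide a small fixed square into $N^2$ equal squares with centres $\bx_i'$. Let $\phi$ be a smooth function with small support and $\phi(\bm0)=1$. For $\ba$ in the boundary $\Sigma$ of the cube $[-1,1]^{N^2}$, let $C_{\ba}$ be obtained by replacing $\psi$ with
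\[
\psi+\delta N^{-m}\sum_ia_i\,\phi\bigl(N(\bx'-\bx_i')\bigr).
\]
The summands have disjoint supports, and the perturbation has $C^m$ norm at most $c\delta$. We fix $\delta$ so small that $C_{\ba}\in\mathcal U$ for all $n$ and $\ba$. Since some $|a_i|$ equals $1$,
\[
\dH(\partial C_{\ba},\partial C_{-\ba})\ge c^{-1}N^{-m}.
\]

The map $\ba\mapsto\bu_{\ba}\in L^2(B'_{s_0})$ is continuous. The kernels in Proposition \ref{known}(a) are analytic for points of $\R^2$, and the densities are bounded in $L^2$. So the fields $\bu_{\ba}|_{\R^2}$ extend holomorphically, with a uniform bound, to a fixed complex neighbourhood of $[-s_0,s_0]^2$. Let $P_n$ be the orthogonal projection of $L^2(B'_{s_0})$ onto the vector polynomials of degree at most $n$ in each variable. Truncating the Chebyshev expansion gives $\|\bu_{\ba}-P_n\bu_{\ba}\|\le ce^{-n/c}$.

The range of $P_n$ has dimension $3(n+1)^2\le N^2-1=\dim\Sigma$. By the Borsuk--Ulam theorem, $P_n\bu_{\ba}=P_n\bu_{-\ba}$ for some $\ba\in\Sigma$. Then $\|\bu_{\ba}-\bu_{-\ba}\|\le2ce^{-n/c}$. It remains to take $C^\pm=C_{\pm\ba}$, with the least $n$ for which $2ce^{-n/c}\le\eps$.
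\end{proof}

\begin{remark}
Let $C$ be an interior point of $\mathcal A$ which satisfies \eqref{hopf}. By \eqref{lam} and the continuous dependence of $\bb$ on the cavity, $\Lambda$ is bounded below on a small $C^m$ neighbourhood $\mathcal U$ of $C$. Theorems \ref{main} and \ref{lower} then give, as $\eps\to0$,
\[
\sup\bigl\{\dH(\partial C_1,\partial C_2):\ C_1,C_2\in\mathcal U,\ \|\bu_1-\bu_2\|_{L^2(B'_{s_0})}\le\eps\bigr\}\asymp|\log(\eps/p)|^{-m}.
\]
The best exponent that is valid uniformly on the whole of $\mathcal A$ lies between $\eta$ and $m$. We have not determined it.
\end{remark}

\appendix
\section{A Weighted Estimate from the Neumann Function}
The Neumann function $\Nb(\bx,\by)$ satisfies $\dv\Sb(\Nb(\cdot,\by))=\delta_{\by}\mathbf I$ in $\R^3_-$ and has zero traction on $\R^2$. We use Mindlin's formula \cite{Mi}, as written in \cite[Theorem A.1]{ABR}. Put $\tilde\by=(\by',-y_3)$ and $\bm\eta=\bx-\tilde\by$. The formula shows that $\Nb$ is homogeneous of degree $-1$, and that
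\[
|\Nb|\le c|\bx-\by|^{-1},\qquad|\nabla_{\bx}\Nb|\le c|\bx-\by|^{-2}.
\]
It also shows that the entries of $\Nb$ and $\nabla_{\bx}\Nb$ are polynomials in $\bx$, $\by$, $|\bx-\by|^{-1}$, $|\bm\eta|^{-1}$ and $(|\bm\eta|-\eta_3)^{-1}$.

\begin{lemma}\label{weighted}
There are $c,\kappa$, depending only on $\lambda,\mu$, with the following property. Let $\bm f$ be Lipschitz and let $\Fb,\bm g$ be bounded, all with compact support in $\overline{\R^3_-}\setminus\{\bm0\}$. Suppose that
\[
\int_{\R^3_-}\Sb(\bm f):\nabla\bm\phi=\int_{\R^3_-}\Fb:\nabla\bm\phi+\bm g\cdot\bm\phi\qquad\text{for all }\bm\phi\in C^\infty(\overline{\R^3_-}).
\]
Then, for every integer $n\ge2$ and $\tau=n-\frac12$,
\[
\sup|\bx|^{-\tau}|\bm f|\le c\,n^\kappa\sup|\bx|^{-\tau}\bigl(|\bx||\Fb|+|\bx|^2|\bm g|\bigr).
\]
\end{lemma}
\begin{proof}
Let $\bx,\by\in\overline{\R^3_-}$ be unit vectors. If $|\bm X|\ge1=|\bm Y|$ and $\omega$ is the angle between $\bm X$ and $\bm Y$, then
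\[
|\bm X-t\bm Y|^2=(|\bm X|-te^{i\omega})(|\bm X|-te^{-i\omega}).
\]
So $|\bm X-t\bm Y|$ extends holomorphically to $|t|<1$, with modulus at least $(1-|t|)|\bm X|$. For $0\le t<1$ and $\bm\eta=\bx-t\tilde\by$ we also have
\[
\frac1{|\bm\eta|-\eta_3}=|\bm\eta|\int_0^\infty|\bx-s\be_3-t\tilde\by|^{-3}ds,\qquad|\bx-s\be_3|^2\ge1+s^2 .
\]
Hence $\Nb(\bx,t\by)$ and $\nabla_{\bx}\Nb(\bx,t\by)$ extend holomorphically to $|t|<1$, with a bound $c(1-|t|)^{-\kappa_0}$ for some fixed $\kappa_0$. Cauchy's estimates and homogeneity give $\Nb=\sum_{k\ge0}\Nb_k$ for $|\by|<|\bx|$, where
\[
|\Nb_k|+|\bx||\nabla_{\bx}\Nb_k|\le c(k+1)^{\kappa_0}|\by|^k|\bx|^{-k-1}.
\]
Each $\Nb_k$ is a Taylor coefficient of $\Nb(\bx,t\by)$ at $t=0$. Its columns are therefore traction-free solutions in $\bx\ne\bm0$, and $\int\Sb(\bm f):\nabla_{\bx}(\Nb_k\be_j)=0$.

We test the equation with the columns of $\mathbf R=\Nb-\sum_{k<n}\Nb_k$. This is allowed by approximation, since they are in $W^{1,1}$ near the supports of $\bm f,\Fb,\bm g$. We obtain
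\[
|\bm f(\by)|\le c\int D(\bx,\by)\bigl(|\Fb|+|\bx||\bm g|\bigr)d\bx,\qquad D=|\nabla_{\bx}\mathbf R|+|\bx|^{-1}|\mathbf R| .
\]
Put $\kappa=\kappa_0+1$. If $|\by|\le(1-\frac1n)|\bx|$, summing the terms with $k\ge n$ gives $D\le cn^\kappa|\by|^n|\bx|^{-n-2}$. Otherwise, estimating $\Nb$ and the terms with $k<n$ separately gives
\[
D\le cn^\kappa|\by|^{n-1}|\bx|^{-n-1}+c|\bx-\by|^{-2}+c|\bx|^{-1}|\bx-\by|^{-1},
\]
and in this region $|\bx|\le2|\by|$ and $|\bx|^{\tau-1}\le4|\by|^{\tau-1}$. Since $\tau=n-\frac12$, integration in polar coordinates yields $\int D\,|\bx|^{\tau-1}d\bx\le cn^\kappa|\by|^\tau$. The lemma follows.
\end{proof}

\end{document}
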